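# A short proof of PSPACE-completeness for seven problems on sofic shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Frongillo proved that seven decision problems about deterministic presentations of sofic shifts are PSPACE-complete. We give a shorter proof of the whole theorem. In place of three separate constructions, we use one graph whose language has a one-line description. That graph settles four problems, and two disjoint unions settle the other three. The upper bounds come from a single lemma on quantifying over words, with no use of follower-separation or of the theory of minimal presentations.

## 1 Introduction

A finite edge-labeled graph $G$ presents a sofic shift $\mathsf X_G$, the set of labels of its bi-infinite paths. Table 1 lists seven basic questions about such graphs. Cai and Frongillo [4, Theorem 4.1] determined their complexity; the case of SyncWord is due to Berlinkov [1].

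| Problem | Input | Question |
|---|---|---|
| Subshift | $G,H$ | Is $\mathsf X_G\subseteq \mathsf X_H$? |
| Equality | $G,H$ | Is $\mathsf X_G=\mathsf X_H$? |
| SFT | $G$ | Is $\mathsf X_G$ of finite type? |
| Minimality | $G,k$ | Do $k$ vertices suffice to present $\mathsf X_G$ deterministically? |
| SyncWord | $G$ | Is some word synchronizing for $G$? |
| Irreducibility | $G$ | Is $\mathsf X_G$ an irreducible shift? |
| ∃SDP | $G$ | Does $\mathsf X_G$ admit a synchronizing deterministic presentation? |

*Table 1. The graphs $G,H$ range over deterministic presentations, and $k$ over positive integers.*

**Theorem 1.1** (Cai and Frongillo). *All seven problems of Table 1 are PSPACE-complete.*

Our proof quotes four classical results, each also used in [4]: Kozen's theorem, Savitch's theorem, and two textbook facts about shift spaces. Everything else is proved here.

### 1.1 Relation to the literature

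**Reductions.** The only earlier proof of Theorem 1.1 that we know is the one in [4]. It builds three different graphs from a list of automata and analyzes each separately. Our graph is their Reduction 2, with one vertex deleted and two labels identified. Our main observation is that this graph makes their other two constructions unnecessary. We also replace their classification of two-vertex presentations with a short fooling-set argument in the style of Birget [3].

**Irreducibility.** Oprocha [9] showed that Irreducibility is coNP-hard, and Kazda [6] remarked that deciding it involves deciding inclusions. We reduce an inclusion to irreducibility directly, after making one graph strongly connected with a fresh letter. Fresh letters are a familiar way to obtain strong connectivity; see Vorel [13].

**Automata theory.** Lemma 4.2(i) reproves the known hardness of mapping all states of an automaton into a given subset (see [2, 10]). Searching a transition monoid in polynomial space is standard [12], and [4] does so for several of the problems. For Irreducibility and SFT, however, [4] also relies on structure theorems of Jonoska [5]. We use only the definition for the first and a pumping argument for the second. The latter is related to de Luca and Restivo's characterization of strictly locally testable languages [14].

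## 2 Background and Setting

### 2.1 Shift spaces and presentations

A *presentation* is a finite nonempty directed multigraph $G$ with labeled edges, in which every vertex has an incoming and an outgoing edge. Write $Q_G$ for its vertex set, and $\mathcal B(G)$ for the set of labels of its finite paths, including the empty word $\epsilon$. These are exactly the words occurring in points of $\mathsf X_G$. The language $\mathcal B(G)$ is closed under subwords, and each of its words extends by a letter on either side. For a disjoint union, $\mathcal B(G\sqcup H)=\mathcal B(G)\cup\mathcal B(H)$.

Let $\mathcal B=\mathcal B(G)$. The shift $\mathsf X_G$ is *irreducible* if for all $u,v\in\mathcal B$ some $w$ satisfies $uwv\in\mathcal B$. It is a *shift of finite type* (SFT) if it can be defined by forbidding finitely many words. A word $w$ is *intrinsically synchronizing*, written $\mathrm{IS}(w)$, if
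$$\forall u\,\forall v\quad (uw\in\mathcal B\ \wedge\ wv\in\mathcal B)\ \Rightarrow\ uwv\in\mathcal B .$$
We let this hold vacuously when $w\notin\mathcal B$. The two textbook facts are the following.

- **(F1)** $\mathsf X_G\subseteq\mathsf X_H$ if and only if $\mathcal B(G)\subseteq\mathcal B(H)$ (see [8, Proposition 1.3.4]).
- **(F2)** $\mathsf X_G$ is an SFT if and only if all sufficiently long words are intrinsically synchronizing [8, Theorem 2.1.8].

### 2.2 Types of presentations

A presentation is *deterministic* if the edges leaving each vertex have distinct labels. Then $q\cdot w$ denotes the end of the path from $q$ labeled $w$, if there is one. For $P\subseteq Q_G$, the set $P\cdot w$ consists of those $q\cdot w$ with $q\in P$ that are defined.

A word $w$ is *synchronizing* for $G$, and *synchronizes to* $r$, if $Q_G\cdot w=\{r\}$. A *synchronizing deterministic presentation* (SDP) is a deterministic presentation with a word synchronizing to each vertex.

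### 2.3 A basic result

The next criterion is due to Jonoska [5]; see also [4, Theorem 2.3]. We include its usual proof by follower sets.

**Lemma 2.1.** *Let $G$ be a deterministic presentation with language $\mathcal B$. Then $\mathsf X_G$ has an SDP if and only if for every $u\in\mathcal B$ there is a word $w$ with $\mathrm{IS}(w)$ and $wu\in\mathcal B$.*

*Proof.* In an SDP, let $u$ label a path from $r$, and let $w$ synchronize to $r$. Then $wu\in\mathcal B$. Also $\mathrm{IS}(w)$ holds, because paths labeled $xw$ and $wy$ can be spliced at $r$.

Conversely, assume the condition. Let $W=\{w\in\mathcal B:\mathrm{IS}(w)\}$, and put $f(w)=\{v:wv\in\mathcal B\}$. The set $f(w)$ depends only on $Q_G\cdot w$, so $f$ takes finitely many values. If $w\in W$ and $a\in f(w)$ is a letter, then $wa\in W$ and $f(wa)=\{v:av\in f(w)\}$. The edges
$$f(w)\xrightarrow{\ a\ }f(wa)\qquad(w\in W,\ a\in f(w))$$
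therefore define a finite deterministic graph on $f(W)$. The labels of paths from $f(w)$ are exactly the words in $f(w)$. By the assumption, the labels of all paths therefore form $\mathcal B$.

Fix $w\in W$. Whenever $w'w\in\mathcal B$, the property $\mathrm{IS}(w)$ gives $f(w'w)=f(w)$. Hence every path labeled $w$ ends at $f(w)$. Some path is labeled $awb$, with $a,b$ letters. So $w$ synchronizes to $f(w)$, and $f(w)$ has an incoming and an outgoing edge. By (F1), the graph is an SDP of $\mathsf X_G$. ∎

## 3 Complexity Upper Bounds

Let $G$ be a deterministic presentation with $n$ vertices. The *action* $[w]$ of a word $w$ is the partial map $q\mapsto q\cdot w$ on $Q_G$. It can be stored in polynomial space, however long $w$ is. We use Savitch's theorem [11], which says that nondeterministic polynomial space equals PSPACE.

**Lemma 3.1.** *Fix a sentence built from Boolean connectives and quantifiers over words, or over nonempty words. Suppose its atomic conditions can be checked in polynomial time from $G$ and the actions of the quantified words. Then deciding whether $G$ satisfies the sentence is in PSPACE.*

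*Proof.* To test whether a partial map is the action of a nonempty word, guess the word letter by letter and store only the action of the current prefix. By Savitch's theorem, this test can be done deterministically in polynomial space. The action of $\epsilon$ is the identity.

Now replace each quantifier with a loop over all partial maps on $Q_G$, skipping those that are not actions of words of the required kind. There are a fixed number of loops, and each stores one map. ∎

**Theorem 3.2.** *All seven problems are in PSPACE.*

*Proof.* The action of a concatenation is the composite of the actions, and $w\in\mathcal B(G)$ exactly when $[w]$ is defined somewhere on $Q_G$. So Lemma 3.1 applies to each sentence below, with $\mathrm{IS}$ expanded by its definition. When there are two input graphs, we take actions in $G\sqcup H$.

| Problem | Sentence |
|---|---|
| Subshift | $\forall w\ \ (w\in\mathcal B(G)\Rightarrow w\in\mathcal B(H))$ |
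| Equality | $\forall w\ \ (w\in\mathcal B(G)\Leftrightarrow w\in\mathcal B(H))$ |
| SyncWord | $\exists w\ \ (Q_G\cdot w\text{ is a singleton})$ |
| Irreducibility | $\forall u,v\in\mathcal B(G)\ \exists w\ \ (uwv\in\mathcal B(G))$ |
| ∃SDP | $\forall u\in\mathcal B(G)\ \exists w\ \ (\mathrm{IS}(w)\wedge wu\in\mathcal B(G))$ |
| SFT | $\forall x,z\ \forall y\neq\epsilon\ \ ([xy]=[x]\Rightarrow \mathrm{IS}(xz))$ |

The first five sentences express their problems by (F1), the definitions, and Lemma 2.1.

For the last, note that $\mathrm{IS}(w)$ depends only on $[w]$. If the sentence fails at $x,y,z$, then the arbitrarily long words $xy^mz$ all have action $[xz]$, so none is intrinsically synchronizing. Suppose instead that it holds. There are finitely many actions, so every sufficiently long word $w$ has two prefixes with the same action. That is, $w=xyz$ with $y\ne\epsilon$ and $[xy]=[x]$. Then $[w]=[xz]$, and $\mathrm{IS}(w)$ holds. By (F2), the sentence expresses SFT.

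For Minimality, enumerate the deterministic presentations over the alphabet of $G$ with at most $\min(k,n)$ vertices, and run the Equality test between each of them and $G$. ∎

## 4 Complexity Lower Bounds

Kozen [7] proved that the following problem is PSPACE-complete: given complete deterministic finite automata $M_1,\dots,M_d$ over an alphabet $\Sigma$, decide whether $\bigcap_i L(M_i)\ne\varnothing$. Call such a list *universal* if $\bigcup_i L(M_i)=\Sigma^*$. Complementing the automata shows that non-universality is PSPACE-complete. So is universality, since PSPACE is closed under complement.

**Theorem 4.1.** *All seven problems are PSPACE-hard under polynomial-time many-one reductions.*

The idea is to place the automata side by side and add three letters: $\triangleright$ restarts them, $\ell$ does nothing, and $\triangleleft$ can be read after acceptance.

**Reduction.** Let $M_i$ have state set $Q_i$ and initial state $s_i$. Let $Q$ be the disjoint union of the $Q_i$, and let $F\subseteq Q$ be the set of all accepting states. Adding an unreachable accepting state if necessary, assume $F\neq\varnothing$. Form $G$ from the disjoint union of the automata by adding a vertex $t$ and the edges
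$$q\xrightarrow{\ \triangleright\ }s_i\quad(q\in Q_i),\qquad q\xrightarrow{\ \ell\ }q\quad(q\in Q),\qquad q\xrightarrow{\ \triangleleft\ }t\quad(q\in F\cup\{t\}).$$
Put $A=\Sigma\cup\{\triangleright,\ell\}$. Let $H$ have two vertices $h,h'$ and the edges
$$h\xrightarrow{\ a\ }h\quad(a\in A),\qquad h\xrightarrow{\ \triangleleft\ }h',\qquad h'\xrightarrow{\ \triangleleft\ }h'.$$

Both graphs are deterministic. Both are presentations, since every vertex has a loop. Every word of $A^*$ can be read from every state of $Q$, and its path stays in $Q$.

Call $u\in A^*$ *bad* if $(Q\cdot u)\cap F=\varnothing$. The empty word is not bad.

**Lemma 4.2.**

1. *(i) A bad word exists if and only if the list is not universal.*
2. *(ii) $\mathcal B(H)=A^*\triangleleft^*$, and $\mathcal B(G)=\mathcal B(H)\setminus\{u\triangleleft^m: u\text{ is bad},\ m\ge1\}$.*

*Proof.* (i) If every $M_i$ rejects $w\in\Sigma^*$, then $\triangleright w$ is bad. Conversely, let $u$ be bad. Delete from $u$ everything up to and including its last $\triangleright$, if it has one, and delete every $\ell$. The resulting word $w\in\Sigma^*$ satisfies $s_i\cdot w=s_i\cdot u\notin F$ for all $i$.

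(ii) In both graphs only $\triangleleft$ can follow $\triangleleft$, so all path labels lie in $A^*\triangleleft^*$. In $H$, every such word can be read from $h$. In $G$, every $u\in A^*$ can be read, and for $m\ge1$ the word $u\triangleleft^m$ can be read exactly when $Q\cdot u$ meets $F$. ∎

### 4.1 Hardness of containment, equality, SFT testing, and minimization

**Theorem 4.3.** *If the list is universal, then $\mathsf X_G=\mathsf X_H$, which is an SFT with a two-vertex deterministic presentation. Otherwise $\mathsf X_H\not\subseteq\mathsf X_G$, the shift $\mathsf X_G$ is not an SFT, and every presentation of $\mathsf X_G$ has at least three vertices.*

*Proof.* In the universal case, Lemma 4.2 gives $\mathcal B(G)=\mathcal B(H)$. The shift $\mathsf X_H$ is defined by forbidding the words $\triangleleft a$ for $a\in A$.

Otherwise, let $u$ be bad. For every $m$, the word $u\ell^m$ is bad and $\ell^m$ is not. Thus
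$$u\ell^m\in\mathcal B(G),\qquad \ell^m\triangleleft\in\mathcal B(G),\qquad u\ell^m\triangleleft\in\mathcal B(H)\setminus\mathcal B(G).$$
So $\mathsf X_H\not\subseteq\mathsf X_G$. Moreover, no $\ell^m$ is intrinsically synchronizing for $\mathsf X_G$, which is therefore not an SFT by (F2).

In any presentation of $\mathsf X_G$, let $p$ be the vertex reached after $u$ on a path labeled $u\ell$. Let a path labeled $\ell\triangleleft$ run from $q$ to $r$. Then $p\ne q$ because $u\ell\triangleleft\notin\mathcal B(G)$, and $r\notin\{p,q\}$ because $\triangleleft\ell\notin\mathcal B(G)$. ∎

### 4.2 Hardness of finding whether a synchronizing word exists

**Theorem 4.4.** *The presentation $G\sqcup H$ has a synchronizing word if and only if the list is not universal.*

*Proof.* A synchronizing word must be readable in exactly one of $G$ and $H$. In the universal case their languages agree, so there is none. Otherwise, let $u$ be bad. Then $u\triangleleft$ is readable only in $H$, and it synchronizes to $h'$. ∎

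### 4.3 Hardness of irreducibility and SDP existence

Let $G^\circ$ be $G$ together with one new directed cycle that visits every vertex once. Label all edges of this cycle by a fresh letter $c$. Set $K=G^\circ\sqcup H$, again a deterministic presentation.

**Theorem 4.5.** *If the list is universal, then $\mathsf X_K$ is irreducible and has an SDP. Otherwise it has neither property.*

*Proof.* In the universal case, $\mathcal B(H)=\mathcal B(G)\subseteq\mathcal B(G^\circ)$, so $\mathsf X_K=\mathsf X_{G^\circ}$. This shift is irreducible because $G^\circ$ is strongly connected. The word $\triangleleft c^j$ synchronizes $G^\circ$ to $t\cdot c^j$, and every vertex has this form. So $G^\circ$ is an SDP.

Otherwise, let $u$ be bad. The word $u\triangleleft$ is readable only in $H$, and $c$ is readable only in $G^\circ$. Hence
$$c\,w\,u\triangleleft\notin\mathcal B(K)\quad\text{for every word }w, \tag{1}$$
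and $\mathsf X_K$ is not irreducible.

Now suppose $wu\triangleleft\in\mathcal B(K)$. This word is read in $H$, and $u\ne\epsilon$, so $w\in A^*$. Then $cw\in\mathcal B(K)$: follow a $c$-edge into $Q$ and read $w$ from there. By (1), $w$ is not intrinsically synchronizing for $\mathsf X_K$. Thus $u\triangleleft$ violates the condition of Lemma 2.1, and $\mathsf X_K$ has no SDP. ∎

The graphs $G$, $H$ and $K$ can be built in polynomial time, so Theorems 4.3–4.5 prove Theorem 4.1. Together with Theorem 3.2, this proves Theorem 1.1.

## 5 Discussion

### 5.1 Comparison of the proofs

Table 2 shows what has been replaced. The polynomial-time algorithms and size bounds of [4] are separate results, and we have not revisited them.

| Step | In [4] | Here |
|---|---|---|
| Hardness of Subshift, Equality, SFT | Case analyses of paths | The formula of Lemma 4.2(ii) |
| Hardness of Minimality | Reconstruction of a two-vertex presentation, edge by edge | Three vertices that must differ |
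| Hardness of SyncWord | A separate graph, with its synchronizing words classified | $G\sqcup H$ |
| Hardness of Irreducibility, ∃SDP | A separate graph, with a chain of pre-initial states | $G^\circ\sqcup H$ |
| Irreducibility in PSPACE | Follower-separation and a theorem on terminal components | The definition |
| SFT in PSPACE | Existence and size of an SDP, a product-graph criterion, and a counter | Pumping |

*Table 2. Corresponding steps of the two proofs.*

### 5.2 Counting vertices exactly

As in [4, Appendix A], we have read Minimality as asking for at most $k$ vertices. Theorem 1.1 also holds if exactly $k$ vertices are required, even with $k$ in binary. The hardness proof is unchanged, and enumeration handles $k\le n$. For $k>n$ there are two cases.

Suppose some vertex $q$ of the input has at least two incoming edges. Add a vertex $q'$ with copies of the outgoing edges of $q$, and then redirect one incoming edge of $q$ to $q'$. The result is a deterministic presentation with the same language and one more vertex. Its edges still outnumber its vertices, so the step can be repeated. The answer is therefore yes.

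Otherwise the input is a disjoint union of cycles. Its shift consists of finitely many periodic orbits, whose sizes $p_1,\dots,p_s$ can be computed from the cycle labels in polynomial time. Every deterministic presentation of this shift is also a disjoint union of cycles, since a vertex with two outgoing edges would give distinct periodic points that agree on a left half-line. Each cycle presents one orbit, and its length is a multiple of that orbit's size. So the answer is yes exactly when $k=\sum_j m_jp_j$ for some positive integers $m_j$, which can be checked in NP.

## References

[1] M. V. Berlinkov. On two algorithmic problems about synchronizing automata. *Developments in Language Theory*, 2014. arXiv:1312.2226.

[2] M. V. Berlinkov, R. Ferens and M. Szykuła. Complexity of preimage problems for deterministic finite automata. *MFCS*, 2018.

[3] J.-C. Birget. Intersection and union of regular languages and state complexity. *Information Processing Letters* 43, 1992.

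[4] J. Cai and R. Frongillo. Computational complexity of problems for deterministic presentations of sofic shifts. arXiv:2112.03484, 2021.

[5] N. Jonoska. Sofic shifts with synchronizing presentations. *Theoretical Computer Science* 158:81–115, 1996.

[6] A. Kazda. The chain relation in sofic subshifts. arXiv:0911.5475.

[7] D. Kozen. Lower bounds for natural proof systems. *FOCS*, 254–266, 1977.

[8] D. Lind and B. Marcus. *An Introduction to Symbolic Dynamics and Coding*, 2nd edition. Cambridge University Press, 2021.

[9] P. Oprocha. Algorithmic approach to Devaney chaos in shift spaces. *Fundamenta Informaticae* 87:435–446, 2008.

[10] I. K. Rystsov. Polynomial complete problems in automata theory. *Information Processing Letters* 16, 1983.

[11] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4:177–192, 1970.

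[12] H. Straubing and P. Weil. Varieties. arXiv:1502.03951.

[13] V. Vorel. Subset synchronization and careful synchronization of binary finite automata. arXiv:1403.3972.

[14] A. de Luca and A. Restivo. A characterization of strictly locally testable languages and its application to subsemigroups of a free semigroup. *Information and Control* 44, 1980.
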